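\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\title{\large\bf FOUR EDGE-INDEPENDENT SPANNING TREES\\ FROM MENGER'S THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hoyer and Thomas proved that a $4$-edge-connected graph with a prescribed root has four spanning trees in which the four paths from any vertex to the root are pairwise edge-disjoint. We give a short proof that uses only Menger's theorem. It needs neither Mader's construction of $4$-edge-connected graphs nor a chain decomposition, and it finds the trees in time $O(|V||E|\log|V|)$.
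\end{abstract}

\section{Introduction}

Let $r$ be a vertex of a graph $G$. For a subtree $T$ containing $r$ and a vertex $v$ of $T$, write $T[v]$ for the edge set of the path from $v$ to $r$ in $T$. Spanning trees $T_1,\ldots,T_k$ are \textit{edge-independent with root $r$} if the sets $T_1[v],\ldots,T_k[v]$ are pairwise disjoint for every vertex $v$.

The Edge-Independent Tree Conjecture of Itai and Rodeh~\cite{IR} asserts that $k$-edge-connectivity guarantees $k$ such trees, whatever the root. Our purpose is to give a short proof of the case $k=4$, which is due to Hoyer and Thomas.

\begin{theorem}[Hoyer and Thomas~\cite{HT}]\label{thmTrees}
For every vertex $r$ of a $4$-edge-connected graph $G$, there are four spanning trees of $G$ that are edge-independent with root $r$.
\end{theorem}

The vertex version of the conjecture assumes $k$-connectivity and asks for internally disjoint paths. It is known for $k=2$ by Itai and Rodeh~\cite{IR}, for $k=3$ by Cheriyan and Maheshwari~\cite{CM} and by Zehavi and Itai~\cite{ZI}, for $k=4$ by Curran, Lee, and Yu~\cite{CLYchain,CLY}, and for planar graphs by Huck~\cite{Huck}.

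For the edge version, the case $k=2$ is again in~\cite{IR}. Khuller and Schieber~\cite{KS} proposed a general reduction to the vertex version. Gopalan and Ramasubramanian~\cite{GR} showed that it is incorrect, and repaired it for $k=3$. A direct proof for $k=3$ was given by Schlipf and Schmidt~\cite{SS}, and Ali and Lee~\cite{AL} have announced the case $k=5$ in a conference paper.

Hoyer and Thomas prove Theorem~\ref{thmTrees} by partitioning the edges into a sequence of chains of three types. Following~\cite{SS}, they generate $G$ by Mader's construction~\cite{Mader} and rebuild the sequence after each operation. This takes a long case analysis of the types and positions of the chains involved. The initial and final segments of their sequence are close to being $2$-edge-connected \cite[Proposition~5]{HT}, and as in~\cite{CLY}, each direction of the sequence supplies two of the trees.

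We keep their plan of taking two trees from a growing sequence of subgraphs and two from a shrinking one. The new ingredient is the construction of the sequences, in Section~\ref{secSweep}. We use subgraphs that are exactly $2$-edge-connected, and put no restriction on how much they change in one step. This lets us keep $G$ fixed and accommodate its vertices one at a time, in any order, by adding four paths for each. The trees are then grown along ears with the help of a linear order. That last technique is the standard one for two trees; see \cite{IR,ZI,SS}, or~\cite{Monteiro} for a recent account of the vertex case.

\section{Sweeps}

Graphs are finite, and loops and parallel edges are allowed. A path may consist of a single vertex, and two parallel edges form a cycle. For a subgraph $H$ of $G$ and a set $X\subseteq V(G)$, let $d_H(X)$ be the number of edges of $H$ with exactly one end in $X$. We say that $X$ \textit{meets} $H$ if $X\cap V(H)\neq\emptyset$. If it does not, then $d_H(X)=0$. The graph $H$ is \textit{$k$-edge-connected} if $d_H(X)\geq k$ for every nonempty proper subset $X$ of $V(H)$.

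Fix a graph $G$ and a root $r\in V(G)$, and let $R$ be the subgraph with vertex set $\{r\}$ and no edges.

\begin{definition*}
A \textit{core} is a $2$-edge-connected subgraph of $G$ that contains $r$. Equivalently, it is a subgraph $H$ containing $r$ such that $d_H(X)\geq2$ for every $X\subseteq V(G)\setminus\{r\}$ that meets $H$. In particular, $R$ is a core.
\end{definition*}

\begin{definition*}
A \textit{sweep} of $G$ rooted at $r$ is a sequence $(A_0,B_0),\ldots,(A_m,B_m)$ of pairs of cores such that
\[
R=A_0\subseteq A_1\subseteq\cdots\subseteq A_m=G,
\qquad
G=B_0\supseteq B_1\supseteq\cdots\supseteq B_m=R,
\]
and $A_i$ is edge-disjoint from $B_i$ for every $i$. The sweep \textit{covers} a vertex $v$ if $v\in V(A_i)\cap V(B_i)$ for some $i$.
\end{definition*}

Theorem~\ref{thmTrees} follows at once from the next two statements.

\begin{theorem}\label{thmSweep}
If $G$ is $4$-edge-connected, then some sweep rooted at $r$ covers every vertex.
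\end{theorem}

\begin{theorem}\label{thmTreesFromSweep}
If some sweep rooted at $r$ covers every vertex, then $G$ has four spanning trees that are edge-independent with root $r$.
\end{theorem}

\section{Preliminary Results}

We will enlarge cores in two ways.

\begin{lemma}\label{lmaCore}
Let $H$ be a core.
\begin{enumerate}
\item[\rm(a)] If $H'$ is a core, then so is $H\cup H'$.
\item[\rm(b)] If $P$ and $Q$ are edge-disjoint paths that start at the same vertex and end in $V(H)$, then $H\cup P\cup Q$ is a core.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because a set that meets $H\cup H'$ meets $H$ or $H'$. For (b), suppose $X\subseteq V(G)\setminus\{r\}$ meets $H\cup P\cup Q$. If $X$ meets $H$, then $d_H(X)\geq2$. Otherwise, traverse $P$ backwards and then $Q$ forwards. This walk repeats no edge, starts and ends outside $X$, and visits $X$. Hence $d_{P\cup Q}(X)\geq2$.
\end{proof}

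The only outside result we need is Menger's theorem, in the following standard form.

\begin{theorem}[Menger]\label{thmMenger}
Let $v$ be a vertex of a graph $M$, and let $Z_1,\ldots,Z_k$ be subsets of $V(M)$, not necessarily disjoint or distinct. Suppose that
\[
d_M(X)\geq\bigl|\{j: X\cap Z_j=\emptyset\}\bigr|
\]
for every $X\subseteq V(M)$ containing $v$. Then $M$ has pairwise edge-disjoint paths $P_1,\ldots,P_k$ such that $P_j$ starts at $v$ and ends in $Z_j$.
\end{theorem}

\begin{remark*}
This form follows from the usual directed one~\cite{FF}. Replace each edge by two opposite arcs. Add vertices $z_1,\ldots,z_k,t$, an arc from each vertex of $Z_j$ to $z_j$, and an arc from each $z_j$ to $t$. If $Y$ contains $v$ but not $t$, and $X=Y\cap V(M)$, then the arcs leaving $Y$ include $d_M(X)$ arcs from $M$, and one arc incident with $z_j$ for each $j$ with $X\cap Z_j\neq\emptyset$. So there are $k$ arc-disjoint paths from $v$ to $t$, one through each $z_j$. A system of such paths with the fewest arcs contains no two opposite arcs, since these could be cancelled. Now delete $z_1,\ldots,z_k,t$.
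\end{remark*}

\section{Proof of Theorem~\ref{thmSweep}}\label{secSweep}

Since $G$ is a core, the two pairs $(R,G),(G,R)$ form a sweep, which covers $r$. Fix a vertex $v\neq r$. It suffices to show that any sweep can be changed to cover $v$ while still covering every vertex it covered before.

Say that a core $H$ \textit{spares} $v$ if $v$ belongs to some core that is edge-disjoint from $H$.

\begin{claim}\label{clmOne}
If $A$ and $B$ are edge-disjoint cores, then at least one of them spares $v$.
\end{claim}

\begin{proof}
Take four edge-disjoint paths from $v$ to $r$, and stop each at its first vertex in $V(A)\cup V(B)$. The shortened paths use no edge of $A\cup B$. By symmetry, we may assume that two of them, $P$ and $Q$, end in $V(A)$. By Lemma~\ref{lmaCore}(b), $A\cup P\cup Q$ is a core. It contains $v$ and is edge-disjoint from $B$, so $B$ spares $v$.
\end{proof}

\begin{claim}\label{clmBoth}
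If $A$ and $B$ are edge-disjoint cores that both spare $v$, then there are edge-disjoint cores $A'\supseteq A$ and $B'\supseteq B$ that both contain $v$.
\end{claim}

\begin{proof}
Let $M$ be obtained from $G$ by deleting the edges of $A\cup B$. We check the hypothesis of Theorem~\ref{thmMenger} for $Z_1=Z_2=V(A)$ and $Z_3=Z_4=V(B)$. Let $v\in X\subseteq V(G)$. There is nothing to check if $X$ meets both $A$ and $B$, so assume that it does not. Then $r\notin X$.

If $X$ meets neither core, then $d_M(X)=d_G(X)\geq4$. Otherwise, we may assume by symmetry that $X$ meets $B$ but not $A$. Since $B$ spares $v$, some core $H$ contains $v$ and is edge-disjoint from $B$. The edges counted by $d_H(X)$ are not in $B$, and they are not in $A$ because each has an end in $X$. Thus $d_M(X)\geq d_H(X)\geq2$, as required.

Let $P_1,\ldots,P_4$ be the resulting paths in $M$. By Lemma~\ref{lmaCore}(b), we may take $A'=A\cup P_1\cup P_2$ and $B'=B\cup P_3\cup P_4$.
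\end{proof}

Now let $(A_0,B_0),\ldots,(A_m,B_m)$ be a sweep. The core $A_0=R$ spares $v$, because $G$ is a core. The core $A_m=G$ does not, because $v\neq r$. Choose $i$ such that $A_i$ spares $v$ and $A_{i+1}$ does not. By Claim~\ref{clmOne}, $B_{i+1}$ spares $v$. Moreover, $A_i$ is edge-disjoint from $B_{i+1}$, since $B_{i+1}\subseteq B_i$. Claim~\ref{clmBoth} therefore gives edge-disjoint cores $A'\supseteq A_i$ and $B'\supseteq B_{i+1}$ that both contain $v$. Consider the sequence
\[
(A_0,B_0\cup B'),\ \ldots,\ (A_i,B_i\cup B'),\quad (A',B'),\quad
(A_{i+1}\cup A',B_{i+1}),\ \ldots,\ (A_m\cup A',B_m).
\]
Its entries are cores by Lemma~\ref{lmaCore}(a). The first entries increase from $R$ to $G$, and the second entries decrease from $G$ to $R$. For $j\leq i$, the core $A_j\subseteq A'$ is edge-disjoint from both $B_j$ and $B'$. For $j>i$, the core $B_j\subseteq B'$ is edge-disjoint from both $A_j$ and $A'$. So the sequence is a sweep. It covers $v$ by the pair $(A',B')$, and it covers every previously covered vertex because the old pairs have only grown. This proves Theorem~\ref{thmSweep}.\qed

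\section{Proof of Theorem~\ref{thmTreesFromSweep}}\label{secTrees}

We obtain two trees from each side of the sweep.

\begin{claim}\label{clmTwoTrees}
Let $R=H_0\subseteq H_1\subseteq\cdots\subseteq H_m=G$ be cores. Then $G$ has spanning trees $S$ and $T$ such that, for every $i$ and every $v\in V(H_i)$, the sets $S[v]$ and $T[v]$ are disjoint subsets of $E(H_i)$.
\end{claim}

\begin{proof}
Starting from $S=T=R$, we grow two trees with a common vertex set $W$, together with a linear order $\preceq$ on $W$ such that
\begin{equation}\label{eqOrder}
S[a]\cap T[b]=\emptyset\qquad\text{whenever }a\preceq b.
\end{equation}
In stage $i$, for $i=1,\ldots,m$, we enlarge the trees inside $H_i$ until $W=V(H_i)$. This will prove the claim: the sets $S[v]$ and $T[v]$ never change once $v$ has been added, and they are disjoint by~\eqref{eqOrder}.

Suppose that we are in stage $i$ and $W\neq V(H_i)$. As $H_i$ is $2$-edge-connected, it has an edge leaving $W$, and this edge lies on a cycle of $H_i$. Follow the cycle until it first returns to $W$. This gives a path or cycle
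\[
x,\ e_0,\ u_1,\ e_1,\ \ldots,\ u_p,\ e_p,\ y
\]
with $p\geq1$, $x,y\in W$, and $u_1,\ldots,u_p\notin W$. Reversing it if necessary, assume $x\preceq y$. Add $u_1,\ldots,u_p$ to both trees, using the edges $e_0,\ldots,e_{p-1}$ in $S$ and $e_1,\ldots,e_p$ in $T$. Then
\[
S[u_j]=S[x]\cup\{e_0,\ldots,e_{j-1}\},\qquad T[u_j]=T[y]\cup\{e_j,\ldots,e_p\}.
\]
Insert $u_1,\ldots,u_p$ into the order, in this sequence, immediately after $x$.

We check~\eqref{eqOrder} for pairs $a\preceq b$ that involve a new vertex. None of $e_0,\ldots,e_p$ was in either old tree. If only $a$ is new, then $x\preceq b$ and $S[a]\cap T[b]=S[x]\cap T[b]=\emptyset$. If only $b$ is new, then $a\preceq x\preceq y$ and $S[a]\cap T[b]=S[a]\cap T[y]=\emptyset$. If $a=u_j$ and $b=u_\ell$, then $j\leq\ell$ and $S[a]\cap T[b]=S[x]\cap T[y]=\emptyset$.
\end{proof}

Let $(A_0,B_0),\ldots,(A_m,B_m)$ be a sweep that covers every vertex. Apply Claim~\ref{clmTwoTrees} to $A_0,\ldots,A_m$ to get trees $T_1,T_2$, and to $B_m,\ldots,B_0$ to get trees $T_3,T_4$. Given a vertex $v$, choose $i$ with $v\in V(A_i)\cap V(B_i)$. Then $T_1[v]$ and $T_2[v]$ are disjoint subsets of $E(A_i)$, while $T_3[v]$ and $T_4[v]$ are disjoint subsets of $E(B_i)$. As $A_i$ and $B_i$ are edge-disjoint, the four sets are pairwise disjoint. This proves Theorem~\ref{thmTreesFromSweep}.\qed

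\section{Summary of Results}

Theorem~\ref{thmTrees} is now proved. Like the chain decompositions of~\cite{HT}, sweeps also characterize $4$-edge-connectivity.

\begin{corollary}
For a graph $G$ and any $r\in V(G)$, the following are equivalent.
\begin{enumerate}
\item $G$ is $4$-edge-connected.
\item Some sweep of $G$ rooted at $r$ covers every vertex.
\item $G$ has four spanning trees that are edge-independent with root $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorems~\ref{thmSweep} and~\ref{thmTreesFromSweep} are the implications $(1)\Rightarrow(2)$ and $(2)\Rightarrow(3)$. If (3) holds and $v\in X\subseteq V(G)\setminus\{r\}$, then the four tree paths from $v$ to $r$ leave $X$ by different edges. So $d_G(X)\geq4$, which gives (1).
\end{proof}

\begin{remark*}
The proof constructs the trees of a $4$-edge-connected graph $G=(V,E)$ in time $O(|V||E|\log|V|)$. Store a sweep by recording, for each edge, the first $A_j$ and the last $B_j$ that contain it. Fewer than $|V|$ insertions are needed. A core $H$ spares $v$ exactly when $G-E(H)$ has two edge-disjoint paths from $v$ to $r$, and this can be tested by augmenting paths in time $O(|E|)$. Binary search finds the index $i$ of Section~\ref{secSweep} with $O(\log|V|)$ such tests. Finding the four paths of Claim~\ref{clmBoth} and updating the sweep take a further $O(|E|)$ time. Finally, Section~\ref{secTrees} consists of $O(|V|)$ stages and extension steps, each taking time $O(|E|)$.
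\end{remark*}

\end{document}
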